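\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\F}{{\cal F}}
\begin{document}

\title{\bf Nematic Ordering of Surface Embedded Polymers\\
and the Optimal Shape of the Embedding Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nematic ordering of semiflexible polymers embedded in a fluid membrane
has been predicted to make the surface tension anisotropic and thereby
to produce tubules. We derive the elastic constants of the dressed
membrane without a mean-field approximation and find no such
anisotropy. We then minimize the mean-field free energy of long chains
over all smooth surfaces and all polymer distributions, with no
assumption of symmetry, small slope or low coverage. Without
spontaneous curvature the plane is the global minimum at every degree
of order. With spontaneous curvature, nematic order does cause
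tubulization: in three regimes the unique global minimum is proved to
be a circular cylinder with its axis parallel to the director. For
weakly curved surfaces the threshold is sharp and coincides with the
isotropic - nematic transition.
\end{abstract}

\section{Introduction}

A stiff polymer that is tightly bound to a membrane has to bend
wherever the membrane bends along it. A layer of aligned polymers
therefore distinguishes between directions of bending, and one expects
its ordering to show up in the shape of the membrane.

Podgornik \cite{pod} studied this coupling for a wormlike chain with a
nematic contact interaction. He imposed inextensibility on average,
expanded in the slope of the surface and in the coverage, and took the
mean fields to be uniform. He obtained a surface tension that turns
negative perpendicular to the director. Using the theory of anisotropic
tethered membranes \cite{rt}, he inferred a tubule with its long axis
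perpendicular to the director. The effect of undulations on such chains
was examined in \cite{gol}.

Tubes have since appeared in many models of membranes with in-plane
order. These include Landau theories that couple order to curvature
\cite{four}, director models with Frank elasticity \cite{frank}, and
simulations of nematic vesicles \cite{ram}. Two recent studies are
closest to ours. Noguchi, Tozzi and Arroyo \cite{nog} give a molecular
mean-field theory of anisotropic proteins on a surface taken to be a
cylinder. Klebes, Clegg and Evans \cite{kle} use a Landau - Ginzburg
energy on sinusoidally modulated cylinders and find that order opposes
the pearling caused by spontaneous curvature. To our knowledge it has
not been decided, starting from chain statistics, when a tube has lower
free energy than every other shape.

We address that question here. We show that the mechanism proposed in
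\cite{pod} does not operate, and we establish a different one, which
gives the opposite orientation of the tube.

\section{Summary}

Energies are in units of $k_BT$. The chains have bending modulus
$\epsilon$ and mean contour length per unit area $\bar\rho$. Their
isotropic and nematic excluded volumes are $u_i,u_a>0$. The membrane has
rigidity $K_c>0$, spontaneous curvature $c_0\ge0$, principal curvatures
$c_1\le c_2$ and total curvature $J=c_1+c_2$. We put
\begin{equation}
\bar g=\epsilon\bar\rho u_a,\qquad \kappa=K_cu_a,\qquad \eta=u_i/u_a .
\end{equation}
If $\theta$ is the angle between a chain and the director, the order
parameters are $S=\av{\cos2\theta}$ and $S_4=\av{\cos4\theta}$. There
are three results.

(i) {\sl Elastic constants.} Let $c_0=0$, as in \cite{pod}. An
undulation whose wave vector ${\bf Q}$ makes an angle $\phi$ with the
director has stiffness
\begin{equation}
\Gamma({\bf Q})=(\gamma-\Pi)Q^2+\Big[K_c+\frac{\epsilon\bar\rho}{8}
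\big(3+4S\cos2\phi+S_4\cos4\phi\big)\Big]Q^4 .
\label{kernel}
\end{equation}
Here $\gamma$ is the bare tension and $\Pi$ is the pressure of the flat
polymer fluid. This holds at any coverage and chain length, and does
not rely on mean-field theory.

The other two results concern the mean-field free energy $F$ of long
chains at fixed area and fixed amount of polymer.

(ii) {\sl No tubulization for $c_0=0$.} The flat layer orders
continuously at $\bar g=4$ and never phase separates. For every surface
and every polymer distribution on it,
\begin{equation}
F\ \ge\ F_{\rm flat}+\frac12\int dA\,
\big[K_cJ^2+\epsilon\rho\av{c_n^2}\big],
\label{nogo}
\end{equation}
where $\rho$ is the local density and $c_n$ the normal curvature along
a chain. The plane is thus the only minimizing shape.

(iii) {\sl Tubulization for $c_0>0$.} Admit all surfaces with
$|c_1|,|c_2|\le\Lambda$. Fix $\eta$ and $\kappa$, and assume one of the
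following:
\begin{itemize}
\item[(a)] $\bar g>4$ is given, $\epsilon\Lambda$ is small enough, and
then $\epsilon c_0$ is small enough;
\item[(b)] $13/2\le\bar g\le32\kappa^2$, the curvature is unrestricted
($\Lambda=\infty$), and $\epsilon c_0$ is small enough;
\item[(c)] $\epsilon c_0\le\epsilon\Lambda<\infty$ are arbitrary, and
$\bar g$ is large enough.
\end{itemize}
Then there is a uniformly covered cylinder, with the director along its
axis and with radius
\begin{equation}
R=\frac1{c_0}\Big(1+\frac{\epsilon\bar\rho}{K_c}\av{\sin^4\theta}\Big),
\label{radius}
\end{equation}
such that every state on an admissible surface of Euler characteristic
$\chi$ obeys
\begin{equation}
F\ \ge\ F_{\rm tube}+C_1\chi+C_2\int dA\,\big[c_1^2+(c_2-1/R)^2\big].
\label{main}
\end{equation}
The constants $C_1$ and $C_2>0$ do not depend on the area. The class
$\chi=0$ contains periodic sheets, pearled and coiled tubes, and tori,
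and within it this cylinder is the unique minimum. A large vesicle of
spherical topology is close to it outside a bounded area.

Conversely, let $0<\bar g\le4$ and fix any $\Lambda$. For small enough
$\epsilon c_0$ no circular cylinder is a minimum. The threshold
$\bar g=4$ in (a) is therefore sharp.

\section{Analysis}

\subsection{Outline}

Section 3.2 states the model in covariant form. Section 3.3 bounds the
conformational free energy of the chains on a curved surface from both
sides. In Section 3.4 the lower bound reduces the problem to a function
of five real variables. Section 3.5 proves a convexity property of that
function and gives (ii). Section 3.6, which needs only Section 3.2,
gives (i). Section 3.7 combines the convexity with the Gauss - Bonnet
theorem to give (iii).

\subsection{Theory and Formalism}

A surface is smooth, connected and oriented, and is either closed or
periodic. A periodic surface is represented by one cell, which is a
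compact surface without boundary. Except in Section 3.6 the cell is
free to adjust and the area $A$ is fixed. The enclosed volume is not
constrained. The bare energy is $\frac12K_c\int(J-c_0)^2dA$.

A chain is a curve of unit speed on the surface, with position $x$ and
tangent ${\bf t}$ at angle $\theta$ in a local frame. Its bending
energy is $\frac12\epsilon\int(c_g^2+c_n^2)\,dn$, where $c_g$ is the
geodesic curvature and
\begin{equation}
c_n=B_{11}\cos^2\theta+B_{12}\sin2\theta+B_{22}\sin^2\theta .
\end{equation}
Here $B$ is the curvature tensor, so $J={\rm Tr}\,B$ and
$\int\det B\,dA=2\pi\chi$.

A free chain starts from the measure $dA\,d\theta$, and its $c_g$ is
white noise of variance $1/\epsilon$. Its generator is
$X+\partial_\theta^2/2\epsilon$, where $X$ generates motion along
geodesics (see \cite{curved}). By Liouville's theorem $X$ is
antisymmetric with respect to $dA\,d\theta$. The $c_n^2$ term acts as
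an external potential.

Two segments interact through
$\big(u_i+u_a|{\bf t}\times{\bf t}'|^2\big)\delta^2(x,x')$. This is the
model of \cite{pod}, with inextensibility imposed locally and with the
chain measure and the delta function referred to the surface itself.

Except in Section 3.6 we use $\epsilon$ as the unit of length and work
with $\F=2u_aF$. The letter $C$ denotes positive constants that may
change from line to line.

\subsection{Collective Variables}

We keep the full distribution of segments. Let $P(x,\theta)$, smooth and
positive, be $u_a$ times their density. We write $\oint$ for
$\int d\theta/2\pi$ and $\iint$ for $\int dA\oint$, and define
\begin{equation}
g(x)=\oint P,\qquad m(x)=\oint Pe^{2i\theta},\qquad \int g\,dA=\bar gA .
\end{equation}

Let ${\cal L}=2X+\partial_\theta^2$. Twice the free energy per unit
length of a long free chain in a potential $w(x,\theta)/2$ is
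\begin{equation}
{\cal E}(w)=-\limsup_{N\to\infty}\frac2N
\ln\iint e^{N({\cal L}-w)/2}\,1 .
\end{equation}
In self-consistent field theory \cite{fred} the auxiliary field $w$ is
eliminated at its saddle point. This leaves the conformational term
\begin{equation}
I[P]=\sup_w\Big\{{\cal E}(w)\iint P-\iint wP\Big\},
\end{equation}
which is the Donsker - Varadhan functional \cite{dv}. It is nonlocal in
$\theta$ and contains the Frank elasticity and the constraints due to
chain connectivity. We need only the bounds
\begin{equation}
\iint(\partial_\theta\sqrt P)^2\ \le\ I[P]\ \le\
\iint(\partial_\theta\sqrt P)^2+\iint Pk^2 ,
\label{two}
\end{equation}
where $k$ is any smooth solution of $XP+\partial_\theta(Pk)=0$. The
idea that an antisymmetric drift can only raise such a functional is
known from the theory of irreversible diffusions \cite{rbs}. We include
a proof because here the diffusion acts on $\theta$ alone.

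For the lower bound take $r=\partial_\theta\ln\sqrt P$ and
$w=\partial_\theta r+r^2$. For real $f$ the antisymmetry of $X$ gives
\[
\iint f({\cal L}-w)f=-\iint(\partial_\theta f-rf)^2\le0 .
\]
The propagator is then a contraction in $L^2$, so ${\cal E}(w)\ge0$.
Hence $I\ge-\iint wP=\iint(\partial_\theta\sqrt P)^2$.

For the upper bound take a trial chain whose $c_g$ has mean $k+r$. By
the equation for $k$, it has $P$ as a stationary density. Its entropy
relative to the free chain is $\frac12\av{(k+r)^2}$ per unit length.
The Gibbs - Bogoliubov inequality thus gives
\[
{\cal E}(w)\iint P\le\iint wP+\iint P(k+r)^2
\]
for every $w$. The cross term vanishes, since
$2\iint Pkr=\iint(XP)\ln P=0$. This proves Eq.~\ref{two}.

\subsection{The Free Energy}

The mean-field free energy is
\begin{equation}
\F=I[P]+\int dA\Big[\oint Pc_n^2+(\eta+\tfrac12)g^2-\tfrac12|m|^2
+\kappa(J-c_0)^2\Big].
\label{F}
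\end{equation}
At each point we measure $\theta$ from the local director, so that
$m\ge0$. Any direction will do where $m=0$. Then
$-\frac12m^2=\min_{q\ge0}(2q^2-2qm)$, attained at $q=m/2$.

Let $E(q,B)$ be the lowest eigenvalue of
$-\partial_\theta^2-2q\cos2\theta+c_n^2$. It is simple, hence analytic
in $q$ and $B$, and its eigenfunction has period $\pi$. Eq.~\ref{two}
and the Rayleigh principle give
\begin{equation}
\F\ge\int\Phi\,dA,\qquad
\Phi(g,q,B)=(\eta+\tfrac12)g^2+2q^2+gE(q,B)+\kappa(J-c_0)^2 .
\label{Phi}
\end{equation}
This bound is valid for arbitrary textures, including those with
defects. On a plane or a cylinder a uniform $P$ has $XP=0$, so the two
sides of Eq.~\ref{two} agree. A self-consistent uniform ground state on
either surface therefore attains the bound.

Put $\lambda(q)=-E(q,0)$. Since $c_n^2\ge0$,
\begin{equation}
\Phi\ge\Phi_0+\kappa(J-c_0)^2,\qquad
\Phi_0(g,q)=(\eta+\tfrac12)g^2-g\lambda+2q^2 .
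\label{Phi0}
\end{equation}
As $\lambda\le2q$, we have $\Phi_0\ge\eta g^2+\frac12(g-2q)^2$. Thus
$\Phi_0$ grows quadratically.

\subsection{The Isotropic - Nematic Transition}

The ground state $\psi>0$ at $B=0$ is a Mathieu function, with
$d\lambda/dq=2S$ and $\lambda=q^2/2-7q^4/128+\dots$ \cite{mcl}. To
exclude competing states we need information at all $q$. We shall prove
that
\begin{equation}
q\,\frac{dS}{dq}\le S(1-S^2)\qquad\mbox{for all } q>0 .
\label{ineq}
\end{equation}

By symmetry we work on $0\le\theta\le\pi/2$, with $\int\psi^2d\theta=1$
and averages weighted by $\psi^2$. Primes denote $\partial_\theta$. Let
\[
v=\cos2\theta,\quad s=\sin2\theta,\quad y=-\psi'/\psi,
\]
\[
T=\av{v^2},\quad U=1-T,\quad Z=1-S^2,\quad Y=\av{y^2}=2qS-\lambda .
\]
The function $\psi''=(\lambda-2qv)\psi$ changes sign once, from
negative to positive, and $\psi'$ vanishes at both ends. So $y>0$ in
the interior. It obeys
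\begin{equation}
y'=y^2+2qv-\lambda .
\label{ric}
\end{equation}

{\sl First step: $a=y\cot\theta$ is nonincreasing and $b=y\tan\theta$
is nondecreasing.} With $\xi=\cos^2\theta$, Eq.~\ref{ric} reads
$a'\sin\theta\cos\theta=p_a(\xi)$, where
\[
p_l(\xi)=4q\xi^2-(l^2+2q+\lambda)\xi+l^2-l .
\]
Also $a(\pi/2)=0$ and $p_l(1)=a(0)-l$. Suppose $a'(\theta_1)>0$ and let
$l=a(\theta_1)$, so that $p_l>0$ at $\theta_1$. At the next angle where
$a=l$ we have $p_l\le0$. The same is true at the preceding such angle,
or at $\theta=0$ if there is none. This contradicts the convexity of
$p_l$ in $\xi$.

Similarly $b'\cot\theta=r_b(\theta)$, where
$r_l=l^2\cot^2\theta+l/\sin^2\theta+2qv-\lambda$ decreases in $\theta$
and $r_l(\pi/2)=l-b(\pi/2)$. Suppose $b'(\theta_1)<0$ and let
$l=b(\theta_1)$. Then $r_l<0$ on $[\theta_1,\pi/2]$, so $b$ cannot
return to $l$. But $r_l(\pi/2)<0$ means $b(\pi/2)>l$, a contradiction.

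{\sl Second step: a pointwise bound on the response.} Define $\tau$ by
\[
\tfrac12s\psi^2\tau=\int_0^\theta(v-S)\psi^2d\theta .
\]
Using $sy=(1-v)a=(1+v)b$ one finds
\begin{align*}
\big[\tfrac12s\psi^2(\tau-1+S)\big]'&=\psi^2(1-v)\,[(1-S)a-S],\\
\big[\tfrac12s\psi^2(1+S-\tau)\big]'&=\psi^2(1+v)\,[S-(1+S)b].
\end{align*}
The brackets on the left vanish at both ends. Those on the right are
nonincreasing, so each derivative can change sign only from positive to
negative. The brackets on the left are therefore nonnegative. Thus
$|\tau-1|\le S$, or $\tau^2\le2\tau-Z$.

Differentiating Eq.~\ref{ric} in $q$ gives
$(\psi^2\partial_qy)'=2(v-S)\psi^2$, so $\partial_qy=s\tau$.
Integration by parts yields
\[
\frac{dS}{dq}=2\av{(v-S)\,\partial_q\ln\psi}=\av{s^2\tau^2},\qquad
\av{s^2\tau}=\av{v(v-S)}=Z-U .
\]
Consequently
\begin{equation}
\frac{dS}{dq}\le2Z-(2+Z)U .
\label{step2}
\end{equation}

{\sl Third step: moment relations.} For $f$ vanishing at both ends,
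$\av{f'}=2\av{fy}$. The choices $f=s$ and $f=s(1-v)$ give
\begin{equation}
S=\av{sy}>0,\qquad S-S_4=\av{sy(1-v)}>0 .
\label{pos}
\end{equation}
Eq.~\ref{ric} also implies $(\psi^2y')'=-4qs\psi^2$. Hence
$\av{s'y'}=4qU$ and $\av{y'^2}=4qS$. The Schwarz inequality applied to
$\av{sy}$ and to $\av{s'y'}$ now gives
\begin{equation}
S^2\le UY,\qquad qU^2\le ST .
\label{cs}
\end{equation}
It follows that $Y-S^2\ge S^2T/U\ge qSU$.

Finally $(\psi^2)'''=4(\lambda-2qv)(\psi^2)'+8qs\psi^2$. Multiplying by
$s$ and integrating over a period gives $(1+\lambda)S=2q-3qU$, that is
$2qZ=3qU-S(Y-1)$. Therefore
\begin{equation}
q\,[2Z-(2+Z)U]-SZ=S\,(qSU-Y+S^2)\le0 .
\label{step3}
\end{equation}
Eqs.~\ref{step2} and \ref{step3} prove Eq.~\ref{ineq}.

Now use $\lambda\ge0$ as the variable in place of $q$. Then
\[
\frac{d(2q^2)}{d\lambda}=\frac{2q}S,\qquad
\frac{d^2(2q^2)}{d\lambda^2}=\frac{S-q\,dS/dq}{S^3}\ge1 .
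\]
The Hessian of $\Phi_0$ in $(g,\lambda)$ has determinant at least
$2\eta$. Hence {\sl $\Phi_0$ is strictly convex in $(g,\lambda)$.}

At $g=\bar g$ there is thus a unique minimizing $\bar q$. Since
$2q/S=4+\frac72S^2+\dots$, we have $\bar q=0$ for $\bar g\le4$. Above
this value $2\bar q=\bar gS$, and $S^2\simeq\frac27(\bar g-4)$ near the
transition. The critical value reported in \cite{pod} for a rigid
surface is $1/2$. A continuous transition of planar wormlike chains was
found earlier by Chen \cite{chen} for the Onsager interaction.

With $f_0=\Phi_0(\bar g,\bar q)$ and
$\bar\nu=\partial_g\Phi_0(\bar g,\bar q)$, convexity gives
\begin{equation}
\Phi_0(g,q)-\bar\nu(g-\bar g)\ge f_0 ,
\label{support}
\end{equation}
with equality only at $(\bar g,\bar q)$. This excludes phase
separation. To obtain Eq.~\ref{nogo}, set aside the two curvature terms
of Eq.~\ref{F}. The rest is at least $\int\Phi_0\,dA$, by the argument
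leading to Eq.~\ref{Phi}, and hence at least $Af_0$. The uniform plane
attains $Af_0$. This proves (ii).

\subsection{Effective Elastic Constants}

We now return to physical units and to the exact partition function.
The number and length of the chains are arbitrary. The interaction may
be any one that depends only on the intrinsic geometry, such as a
regularized contact interaction. We assume that the flat system has a
pressure tensor $\Pi_{ik}$ and that its averages vary continuously
under strain.

By translation invariance the quadratic elastic energy is diagonal in
${\bf Q}$. It suffices to consider one mode,
$\zeta=\zeta_0\cos({\bf Q}\cdot{\bf x})$, over a fixed cell of area
$A_0$. This surface is developable. It unrolls isometrically onto a
flat cell stretched along ${\bf Q}$ by the factor $1+e$, with
$e=\zeta_0^2Q^2/4+O(\zeta_0^4)$.

Unrolling changes neither the free chain measure nor the interaction.
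If $c$ is the curvature of the profile, the polymer free energy is
therefore exactly
\begin{equation}
F_p=F_{p,\rm flat}(e)-\ln\av{e^{-W}},\qquad
W=\frac\epsilon2\sum_{\rm chains}\int c^2\cos^4(\theta-\phi)\,dn ,
\end{equation}
with the average taken in the stretched flat cell. Since $W\ge0$,
Jensen's inequality gives
\begin{equation}
0\le F_p-F_{p,\rm flat}(e)\le\av W=
\frac{\epsilon\bar\rho}{2(1+e)}\av{\cos^4(\theta-\phi)}\int c^2dA .
\label{jensen}
\end{equation}
In a given cell $W=O(\zeta_0^2)$ uniformly over configurations, so the
upper bound is an equality up to $O(\zeta_0^4)$. Also
$\int c^2dA=\frac12A_0\zeta_0^2Q^4+O(\zeta_0^4)$. After adding the bare
energy, the free energy changes by
$\frac14A_0\zeta_0^2\Gamma+o(\zeta_0^2)$, where
\begin{equation}
\Gamma=(\gamma\delta_{ik}-\Pi_{ik})Q_iQ_k+
\big[K_c+\epsilon\bar\rho\av{\cos^4(\theta-\phi)}\big]Q^4 .
\end{equation}

The bulk free energy of a fluid, isotropic or nematic, depends on the
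area of the cell and not on its shape. Hence $\Pi_{ik}=\Pi\delta_{ik}$.
For a distribution symmetric about the director this gives
Eq.~\ref{kernel}. Eq.~\ref{jensen} holds for every cell size and bounds
the remainder by a multiple of $\zeta_0^2Q^4$ per unit area. An
anisotropic $Q^2$ term therefore cannot reappear if the thermodynamic
limit is taken first. This agrees with the form of the symmetry-based
theories of ordered fluid membranes \cite{pp}.

The same cancellation is contained in the mean-field equations of
\cite{pod}. In the notation of that paper, and without the corrections
due to undulations, they imply
\[
\tfrac12\epsilon\bar c_\alpha+(\lambda+\bar\psi_\alpha)\bar\sigma_\alpha
=\bar\rho q_{max}/2\pi,\qquad
\bar\psi_\alpha\bar\sigma_\alpha=u_a\bar\sigma_n\bar\sigma_\perp .
\]
The shift of the tension,
$\epsilon\bar c_\alpha+2\lambda\bar\sigma_\alpha$, is then the same in
both directions. The rigidity in Eq.~\ref{kernel} also differs from
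that of \cite{pod}, where the fourth moment of ${\bf t}$ is factorized.
In the isotropic phase the stiffening is $3\epsilon\bar\rho/8$ in place
of $\epsilon\bar\rho/4$.

\subsection{The Tubulization Transition}

We return to reduced units and take $c_0>0$. The bare energy vanishes
on the cylinder with $J=c_0$, but equally on all Delaunay unduloids
with $J=c_0$ \cite{pearl}. The choice among these shapes is made by the
polymers.

Write $z=(g,q,B_{11},B_{12},B_{22})$. A tube along the director is a
point $z_t=(\bar g,q_t,0,0,j)$ at which $\Phi$ is stationary in $q$ and
$B_{22}$. By the Hellmann - Feynman theorem this means
\begin{equation}
2q_t=\bar gS,\qquad \kappa(c_0-j)=\bar gj\av{\sin^4\theta},
\label{tube}
\end{equation}
with averages in the ground state at $z_t$. The second equation is
Eq.~\ref{radius}, with $j=1/R$. The tube has $\F=Af_t$, where
$f_t=\Phi(z_t)$.

In general the tube does not minimize $\Phi$. Although
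$\partial\Phi/\partial B_{12}=0$ at $z_t$ by reflection symmetry,
Eq.~\ref{tube} gives
\[
\frac{\partial\Phi}{\partial B_{11}}
=2\bar gj\av{\sin^2\theta\cos2\theta}=\bar gj(S-T).
\]
However, the integrals of both $g$ and $\det B$ are fixed. We may
therefore replace $\Phi$ by
\begin{equation}
\Psi=\Phi-\nu(g-\bar g)+\mu\det B,\qquad
\nu=\partial_g\Phi(z_t),\quad \mu=\bar g(T-S),
\end{equation}
which is stationary at $z_t$ in all five variables. We shall show, in
each of the three regimes, that on the admissible domain $z_t$ is the
only minimum of $\Psi$ and
\begin{equation}
\Psi(z)\ge f_t+C\,{\rm Tr}(B-B_t)^2,\qquad B_t={\rm diag}(0,j).
\label{cal}
\end{equation}

This implies Eq.~\ref{main}, because
$\F\ge\int\Psi\,dA-2\pi\mu\chi$ and
${\rm Tr}(B-B_t)^2\ge c_1^2+(c_2-j)^2$. If $\chi=0$ and $\F=Af_t$, then
$z=z_t$ everywhere. A complete surface with constant principal
curvatures $0$ and $j$ is a circular cylinder. On it the director is
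axial and $P$ is fixed by the ground state. This gives uniqueness.

\medskip
{\sl Regimes (a) and (b).} At $c_0=0$ the point
$z_0=(\bar g,\bar q,0,0,0)$ solves Eq.~\ref{tube}. Call its multiplier
$\mu_0$. Since $\Psi$ is then even in $B$, its Hessian at $z_0$ splits
into two blocks. The $(g,q)$ block is positive definite by Section 3.5.
By first order perturbation theory the part quadratic in $B$ is
\begin{equation}
\kappa J^2+\bar g\av{c_n^2}+\mu_0\det B=
\big(\kappa+\bar g\av{\sin^4\theta}\big)J^2
+\bar gSB_{11}^2+\bar g(S-S_4)B_{12}^2 .
\label{squares}
\end{equation}
To check this identity, use
\[
4\av{\cos^4\theta}=1+2S+T,\quad 4\av{\sin^4\theta}=1-2S+T,\quad
S_4=2T-1 .
\]
By Eq.~\ref{pos} the form is positive definite throughout the nematic
phase.

The implicit function theorem now gives $z_t$ for small $c_0$, and
$(z_t,\nu,\mu,f_t)$ tends to $(z_0,\bar\nu,\mu_0,f_0)$ as $c_0\to0$.
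By continuity $\Psi$ is uniformly convex in a fixed box around $z_0$.
This proves the claim inside the box. Outside it we use Eq.~\ref{Phi0}:
\begin{equation}
\Psi\ge\big[\Phi_0-\nu(g-\bar g)\big]
+\big[\kappa(J-c_0)^2+\mu\det B\big].
\label{out}
\end{equation}

In regime (a), take $\Lambda$ smaller than the half width of the box.
An admissible point outside the box then has $(g,q)$ away from
$(\bar g,\bar q)$. By Eq.~\ref{support} and quadratic growth, the first
bracket exceeds $f_0$ by a constant independent of $\Lambda$ and of
small $c_0$. The second is at least $-|\mu|\Lambda^2$. The claim follows
for small $\Lambda$ and $c_0$.

In regime (b), the second bracket at $c_0=0$ equals
\[
(\kappa+\tfrac14\mu_0)J^2-\tfrac14\mu_0(c_1-c_2)^2 .
\]
It is positive definite if
\begin{equation}
0<\bar g(S-T)<4\kappa .
\label{window}
\end{equation}
In that case the right side of Eq.~\ref{out} is at least
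$f_0+C(1+|z|^2)$ outside the box. Such a bound survives small changes
of $c_0$, $\nu$ and $\mu$, and the claim follows.

It remains to verify Eq.~\ref{window}. With $2\bar q=\bar gS$,
Eqs.~\ref{cs} and \ref{step3} become
\[
\bar gU^2\le2(1-U),\qquad U\ge\frac{2Z(1-1/\bar g)}{2+Z}.
\]
For $\bar g\ge13/2$ the first gives $U<0.422$. The second then gives
$Z\le26U/(22-13U)<0.665$, so $S>0.578$. Using the second once more,
\[
\frac U{1-S}\ge\frac{22(1+S)}{13(2+Z)}>\frac{34.716}{34.645}>1 .
\]
Hence $S-T=U-(1-S)>0$. On the other hand $1-S\ge Z/2\ge U/2$. So
$\bar g(S-T)\le\bar gU/2<\sqrt{\bar g/2}\le4\kappa$, as required.

\medskip
{\sl Regime (c).} Here $c_0$ and $\Lambda$ are fixed and
$\bar g\to\infty$. Put $\delta=(4\bar q)^{-1/4}$. For large $\bar q$
the Mathieu problem reduces to a harmonic oscillator \cite{mcl}. Its
gap on functions of period $\pi$ is asymptotic to $2\delta^{-2}$, and
\[
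\av{\sin^2\theta}\simeq\tfrac12\delta^2,\qquad
\av{\sin^4\theta}\simeq\tfrac34\delta^4,\qquad
\bar g\delta^4\to\tfrac12 .
\]
Averages now refer to the flat state at $\bar q$. Introduce scaled
variables by
\[
g=\bar g+x_1,\quad q=\bar q+x_2,\quad B_{11}=\delta^2x_3,\quad
B_{12}=\delta x_4,\quad B_{22}=x_5 .
\]
Apart from the constant $-2x_2$, the Mathieu operator is perturbed by
$V=4x_2\sin^2\theta+c_n^2$. Let $E_2$ be the error of first order
perturbation theory for $E$. Then
\begin{equation}
\Phi-f_0-\bar\nu x_1=(\eta+\tfrac12)x_1^2-2Sx_1x_2+2x_2^2
+g\av{c_n^2}+\kappa(J-c_0)^2+gE_2 .
\label{scaled}
\end{equation}
When $\sup|V|$ is small compared with the gap, the standard estimate
for a simple eigenvalue \cite{kato} gives
$|E_2|\le C\delta^2\av{|V|^2}$, also for complex $V$.

Thus $gE_2=O(\delta^2)$ on bounded complex sets of $x$. By Cauchy's
estimates Eq.~\ref{scaled} converges there, with all derivatives, to
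\[
\eta x_1^2+\tfrac12(x_1-2x_2)^2+\tfrac12x_3^2+\tfrac12x_3x_5+x_4^2
+\tfrac38x_5^2+\kappa(x_5-c_0)^2 .
\]
The limit is strictly convex in $(x_2,x_5)$. So Eq.~\ref{tube} has a
solution with $x_2\to0$ and $j\to\kappa c_0/(\kappa+\frac38)$. Since
$\det B=\delta^2(x_3x_5-x_4^2)$, stationarity in $x_1$ and $x_3$ gives
$\nu-\bar\nu\to0$ and $\delta^2\mu\to-\frac12$. Therefore $\Psi-f_0$
converges to
\begin{equation}
\Psi_\infty=\eta x_1^2+\tfrac12(x_1-2x_2)^2+\tfrac12x_3^2+\tfrac32x_4^2
+\tfrac38x_5^2+\kappa(x_5-c_0)^2 .
\end{equation}
This is strictly convex, so the claim holds in any fixed ball in $x$
containing its minimum in the interior.

Consider next all admissible points with
$|x_1|+|x_2|\le\delta^{-3/2}$. The estimate of $E_2$ still applies, and
$g/\bar g\to1$. Using $c_n^4\le\Lambda^2c_n^2$ we get
$g|E_2|\le C\delta^2|x|^2$. Hence, uniformly in this region,
\[
\Psi-f_0=\Psi_\infty+o(1)(1+|x|^2),
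\]
which proves the claim there outside a large fixed ball.

Finally, on $|x_1|+|x_2|=\delta^{-3/2}$ the same estimate at $B=0$
gives $\Phi_0-f_0-\nu x_1\ge C\delta^{-3}$. This function is convex in
$(g,\lambda)$ and vanishes at $x_1=x_2=0$, so the bound persists
further out. It dominates $|\mu|\Lambda^2=O(\delta^{-2})$ in
Eq.~\ref{out}. This completes the proof of Eq.~\ref{main}.

\medskip
{\sl Vesicles.} Close a long tube with two fixed smooth admissible
caps. On them let $P$ pass to the isotropic distribution, keeping
$g=\bar g$ and period $\pi$ in $\theta$. Then $XP$ changes sign under
$\theta\to\theta+\pi$, so $\oint XP=0$. The drift $k$ in Eq.~\ref{two}
therefore exists and can be taken to vanish off the caps. This state
has $\F\le Af_t+C$. By Eq.~\ref{main}, any vesicle of spherical
topology that does at least as well has
$\int[c_1^2+(c_2-j)^2]\,dA$ bounded independently of $A$.

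\medskip
{\sl The isotropic phase.} Let $\bar g\le4$ and $c_0\to0$. Define
\[
f_u=f_0+\min_j\big[\kappa(j-c_0)^2+\tfrac38\bar gj^2\big],
\]
and let $j$, which is proportional to $c_0$, be the minimizer.

First take any state on a circular cylinder of curvature $J$. Suppose
that at some point $\Phi-\bar\nu(g-\bar g)\le f_u$. Eqs.~\ref{Phi0} and
\ref{support} then force $|J|\le2c_0$ and $(g,q)\to(\bar g,0)$. At such
a point $E=-\lambda+\frac38J^2+o(c_0^2)$, whatever the direction of the
director. By Eq.~\ref{support}, every cylinder therefore has
\begin{equation}
\F/A\ge f_u-o(c_0^2).
\label{cyl}
\end{equation}

Now take the unduloid with $J=j$ and a fixed neck radius
$r_0>1/\Lambda$. Its largest curvature is $1/r_0$, so it is admissible.
As $j\to0$ its neck converges smoothly to a catenoid. Its area per
period $A_1$ diverges and is $O(j^{-2})$. Choose a fixed smooth bump
$\varphi\ge0$ on the neck, with surface mean $\bar\varphi$, and use the
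isotropic distribution
\[
P=g=\bar g\,[1-\omega(\varphi-\bar\varphi)] .
\]
We may take $Pk=\partial_\theta{\bf t}\cdot\nabla g$ in Eq.~\ref{two},
which gives $I\le\frac12\int|\nabla g|^2g^{-1}dA$. Moreover
$\oint c_n^2=\frac38j^2-\frac12\det B$ and $\int\det B\,dA=0$. For one
period, Eq.~\ref{F} then gives
\[
\F\le A_1f_u+\tfrac12\omega\bar g\int\varphi\det B\,dA+C\omega^2 ,
\]
with $C$ independent of $j$. The integral tends to a negative constant.
A small fixed $\omega>0$ thus yields $\F/A\le f_u-Cc_0^2$. By
Eq.~\ref{cyl} this is below every cylinder of the same area, which
completes (iii).

\section{Discussion}

Embedded chains that can slide along a fluid surface exert an isotropic
pressure, however well aligned they are. Their order enters the
curvature modulus alone, and only stiffens the membrane.
Eq.~\ref{nogo} extends this conclusion to large deformations and to
nonuniform states. The negative transverse tension on which the
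transition of \cite{pod} rests is absent.

Order does produce tubes once the two sides of the membrane differ. The
asymmetry sets the total curvature, and the chains decide how it is
shared between the principal directions. In Eq.~\ref{squares} the terms
that single out the cylinder have coefficients $S$ and $S-S_4$, and
both become positive at the ordering transition. Below the transition,
chains can lower their energy by leaving the necks of a pearled tube,
and the cylinder loses.

Two consequences could be tested with DNA or other stiff filaments on
asymmetric bilayers. The filaments should run along the tube. At high
coverage the radius should approach $c_0^{-1}(1+3/8\kappa)$, with
$3/8\kappa=3/(8K_cu_a)$. This is independent of chain stiffness,
because better alignment offsets the added material.

The results have definite limits. Statements (ii) and (iii) treat the
chains in mean-field theory and minimize over the shape. They do not
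describe the quasi-long-range character of two-dimensional order, or
thermal crumpling at very large scales. Interactions through the
solvent, a volume constraint and a dependence of $c_0$ on the local
coverage are not included. We have not computed how small $c_0$ or how
large $\bar g$ must be, nor identified the optimal shape in the
isotropic phase. With unrestricted curvature, optimality of the tube is
proved only for small $c_0$ under Eq.~\ref{window}. Whether very narrow
necks can compete in the rest of the nematic phase remains open.

\end{document}
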